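\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title[Partial sums, odometers, and de Bruijn tori]{Partial sums, odometers, and de Bruijn tori in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{de Bruijn torus} is a periodic $d$-dimensional array in which every block of a given rectangular shape occurs exactly once per period. A \emph{perfect factor} is a family of arrays with common periods which has this property collectively. Two elementary conditions on the periods are necessary for such objects to exist. We prove that they are sufficient in every dimension, for every window and every alphabet. The constructions rest on a dichotomy which Baker, Chen, Li, and Qian exploit for binary necklaces: taking partial sums preserves the period when the digit sum is zero, and multiplies it otherwise.
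\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an alphabet of $c\geq 2$ letters, and let $u=(u_1,\ldots,u_d)$ and $r=(r_1,\ldots,r_d)$ be vectors of positive integers. The \emph{window} of an array $f:\ZZ^d\to A$ at $x$ is the block of entries $f(x+z)$ with $0\leq z_t<u_t$ for all $t$. A \emph{perfect factor} with periods $r$ is a family of arrays, each of period $r_t$ in direction $t$, such that every possible window occurs in exactly one member, at exactly one position modulo the periods. A perfect factor with one member is a \emph{de Bruijn torus}, or \emph{perfect map}. For example, the periodic extension of
\begin{equation}\label{eq:clapham}
\begin{pmatrix}0&0&0&1\\0&0&1&0\\1&0&1&1\\0&1&1&1\end{pmatrix}
\end{equation}
is a binary de Bruijn torus with $2\times2$ windows (cf.~\cite{Clapham,FFMS}).

\medskip

Write $|u|=u_1\cdots u_d$ and $|r|=r_1\cdots r_d$. If a perfect factor exists, then
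\begin{equation}\label{eq:nec}
|r| \text{ divides } c^{|u|},\qquad\text{and}\qquad r_t>u_t \text{ whenever } u_t\geq2.
\end{equation}
The first condition comes from counting windows. For the second, $r_t=1$ would make all windows constant in direction $t$, while $1<r_t\leq u_t$ would make a constant window occur twice.

The basic existence question is whether \eqref{eq:nec} is sufficient. Mitchell \cite{Mitchell} conjectured this for $d=1$. For two-dimensional tori the question goes back to Chung, Diaconis, and Graham \cite{CDG}; see \cite{GHHSW} for a recent statement. Hurlbert and Isaak \cite{HI95,HI97,Isaak} took it up in higher dimensions, and Etzion \cite{Etzion24} has recently posed it for binary perfect factors with $d=2$.

\medskip

Our starting point is the work of Baker, Chen, Li, and Qian \cite{BCLQ} on periodic critical orbits of $z^2+c$. Their bijections come from the map $\Xi$ which replaces a binary necklace by its partial sums. A necklace of even weight gives a necklace of the same period, defined up to adding a constant. A necklace of odd weight gives one of twice the period, and they attach a sign to record which half of the period one is in. We use the first case to enlarge windows. We use the second to enlarge periods, replacing the sign by a row of digits which turn like an odometer and can be shared among the $d$ directions.

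\subsection{Statement of the main result}

\begin{thmA}\label{thm:main}
Let $d\geq1$ and $c\geq2$. A perfect factor over $c$ letters with window $u$ and periods $r$ exists if and only if \eqref{eq:nec} holds. In particular, a de Bruijn torus exists if and only if $|r|=c^{|u|}$ and $r_t>u_t$ whenever $u_t\geq 2$.
\end{thmA}

Since $c^{n^d/d}\geq 2^n>n$ for $n\geq2$, we obtain:

\begin{corollary}
There is a $d$-dimensional de Bruijn torus over $c$ letters with window $n\times\cdots\times n$ and all periods equal if and only if $c^{n^d}$ is a perfect $d^{\rm th}$ power.
\end{corollary}

The closest earlier results are the following.

\begin{itemize}
\item For $d=1$, sufficiency was proved by Etzion \cite{Etzion88} for $c=2$, by Paterson \cite{Paterson95} for prime powers $c$, and by Mitchell and Paterson \cite{MP} for windows of length at most six.
\item For tori with $d=2$, it was proved by Paterson \cite{Paterson94,Paterson96} for prime powers $c$, and by Hurlbert, Mitchell, and Paterson \cite{HMP} for $2\times2$ windows.
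\item For general perfect factors with $d=2$, \cite{HMP} treats $2\times2$ windows over prime power alphabets, and \cite{Etzion24} constructs many binary families.
\item For $d\geq3$, infinite families are constructed in \cite{Cock,HI95,HI97,Isaak}. We know of no alphabet, not even the binary one, for which the existence question had been decided in any dimension $d\geq3$.
\end{itemize}

The main contribution here concerns the last two items. The proof is an induction on $d$. Section~\ref{sec:odometers} develops the odometer construction, Section~\ref{sec:prime} treats prime alphabets, and Section~\ref{sec:general} combines the primes. The base case $d=1$ is proved in Appendix~\ref{app}. Apart from the existence of de Bruijn sequences, the only results used without proof are Theorems~\ref{thm:paterson} and~\ref{thm:hall}.

\section{Background material}

\subsection{Two known theorems}

\begin{theorem}[Etzion, Paterson, \cite{Etzion88,Paterson94,Paterson95,Paterson96}]\label{thm:paterson}
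Suppose that $c$ is a prime power and \eqref{eq:nec} holds. Then a perfect factor exists if $d=1$, and also if $d=2$ and $|r|=c^{|u|}$.
\end{theorem}

\begin{theorem}[Hall, \cite{Hall}]\label{thm:hall}
Let $B$ be a finite abelian group. Every function $B\to B$ whose values sum to zero is a difference, and hence also a sum, of two bijections.
\end{theorem}

\subsection{Perfect families and codes}

Products, quotients, divisibility, and inequalities of vectors are taken coordinatewise. We put $r\ZZ=\prod r_t\ZZ$ and $\ZZ_r=\ZZ^d/r\ZZ$, and write $A^u$ for the set of all windows. A period need not be the least period.

\begin{definition}
Let $m\mid r$. A family $(f_i)_{i\in I}$ of arrays with periods $r$ is \emph{perfect from $m$ to $r$} if
\[
(i,x)\longmapsto(\text{window of $f_i$ at $x$},\ x\bmod m)
\]
is a bijection $I\times\ZZ_r\to A^u\times\ZZ_m$. If a finite abelian group $H$ acts on $A$, the family is \emph{$H$-perfect} if the larger family $(hf_i)_{h\in H,\,i\in I}$ is perfect.
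\end{definition}

These are essentially the perfect multi-factors of \cite{Mitchell,Isaak}. A perfect factor is a family which is perfect from $(1,\ldots,1)$ to $r$. In our constructions the two sides of the bijection have the same cardinality by a direct count, so we only explain how to recover $i$ and $x$.

A \emph{code} is a set $X$ of arrays such that, for each $x$, taking the window at $x$ is a bijection $X\to A^u$. It has \emph{type $(m,r)$} if it is invariant under translation by $m\ZZ$ and each element has stabilizer $r\ZZ$ in this lattice. Orbit representatives of such a code form a family which is perfect from $m$ to $r$. Conversely, the $m\ZZ$-translates of such a family form a code of type $(m,r)$.

The next two lemmas restate standard product and shifting constructions (cf.~\cite{Cock,Etzion88,HI95,Mitchell}).

\begin{lemma}\label{lem:product}
If $(f_i)$ is $H$-perfect over $A$ from $m$ to $m'$, and $(g_j)$ is $H'$-perfect over $A'$ from $m'$ to $m''$, then the pairs $(f_i,g_j)$ are $H\times H'$-perfect over $A\times A'$ from $m$ to $m''$.
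\end{lemma}

\begin{proof}
Decode the first coordinate, and then the second.
\end{proof}

\begin{lemma}\label{lem:subst}
Split the directions into sets $T$ and $T'$. Let $X$ be a code over $A$ of type $(m,r)$ in the directions $T$, and let $H=m\ZZ/r\ZZ$ act on $X$ by translation. Suppose that $(f_i)$ is a family over the alphabet $X$, in the directions $T'$, which is $H$-perfect from $m'$ to $r'$. Then the arrays $F_i(x,x')=f_i(x')(x)$ are perfect from $(m,m')$ to $(r,r')$.

If a further group $\Gamma$ acts on $A$ and preserves $X$, and $(f_i)$ is instead $\Gamma\times H$-perfect, then $(F_i)$ is $\Gamma$-perfect.
\end{lemma}

\begin{proof}
Fix $x_0$, and identify each element of $X$ with its window at $x_0$. For $h\in H$ and $\gamma\in\Gamma$, the window of $\gamma F_i$ at $(x_0+h,x')$ is then the window of $(\gamma,h)f_i$ at $x'$.
\end{proof}

Since $H$ acts freely, we may identify $X$ with $A'\times B$, where $B=H\times B'$ is an abelian group, $H$ acts by addition on $B$, and the sizes match. The family $(f_i)$ will usually come from applying Lemma~\ref{lem:product} to $A'$ and $B$. The following lemma divides the periods between these two factors.

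\begin{lemma}\label{lem:trim}
Suppose that $|r|$ divides $a^{|u|}b$ and that every prime factor of $|r|$ divides $a$. Then there is $r'\mid r$ such that $|r'|$ divides $a^{|u|}$, $|r/r'|$ divides $b$, and $\gcd(r_t,p^{u_t})\mid r'_t$ for every prime $p$ and every $t$ with $u_t\geq2$. In particular, $r_t>u_t\geq2$ implies $r'_t>u_t$.
\end{lemma}

\begin{proof}
The sides $u_t\geq2$ have sum at most $|u|$, so the product of all the required divisors divides $a^{|u|}$. For each $p$, remove factors of $p$ from $r$ one at a time, keeping the required divisors, and stop as soon as the $p$-part of the product divides $a^{|u|}$. Finally, either $r'_t=r_t$ or some $p^{u_t}$ divides $r'_t$.
\end{proof}

\subsection{Partial sums}

Let $L_t$ be the unit shift in direction $t$, and put $\Delta_t=L_t-1$. The partial sum $\Xi_th$ is the array which vanishes for $x_t=0$ and satisfies $\Delta_t\Xi_th=h$. In the theory of shift registers, $\Delta$ is Lempel's homomorphism \cite{Lempel}.

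Let $q$ be prime. Over $\FF_q$, if $n\leq N$ are powers of $q$, then
\begin{equation}\label{eq:frob}
\Delta^n=L^n-1,\qquad \Delta^{N-n}=1+L^n+L^{2n}+\cdots+L^{N-n}.
\end{equation}

Suppose $v\geq2$ and $(q,v)\neq(2,2)$. A de Bruijn sequence of order $v-1$ over $\FF_q$ then has digit sum zero. Its sequence of partial sums, which we denote by $\psi_v$, has period $q^{v-1}$, and the $q$ sequences $\psi_v+a$ form a perfect factor with window $v$. The version for arrays is the integration technique of \cite{FFMS,Paterson96,Isaak}:

\begin{lemma}\label{lem:sum}
Let $(h_i)$ be a perfect factor over $\FF_q$ with periods $r'$, whose window is $u$ with the side $u_t$ shortened by one. Suppose that $\Delta_t^nh_i=0$ for all $i$, where $n<r'_t$. Let $(g_j)$ be a family over $\FF_q$ in the directions other than $t$ which is perfect from $r'$ to $r$, and put $r_t=r'_t$. Then the arrays $\Xi_th_i+g_j$ form a perfect factor with window $u$ and periods $r$, and are killed by $\Delta_t^{n+1}$.
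\end{lemma}

\begin{proof}
By \eqref{eq:frob}, $\Xi_th_i$ has periods $r'$. Applying $\Delta_t$ to a window gives a window of $h_i$, hence $i$ and $x\bmod r'$. Subtracting $\Xi_th_i$ leaves a window of $g_j$, which gives $j$ and $x\bmod r$.
\end{proof}

\subsection{Linear codes}

Codes with cyclically consecutive information sets are constructed in \cite{HT}. We need a version with a symmetry. The move in the proof is borrowed from the theory of positroid cells (cf.~\cite{Postnikov}).

\begin{lemma}\label{lem:vectors}
Let $y$ be an invertible operator on a $v$-dimensional $\FF_p$-space $V$, and suppose that $V$ has $m$ generators as an $\FF_p[y]$-module. There is a sequence $(g_i)_{i\in\ZZ}$ in $V$ with $g_{i+m}=yg_i$ in which any $v$ consecutive terms form a basis. If $y=1$ and $p$ is odd, all $g_i$ can be given first coordinate $1$.
\end{lemma}

\begin{proof}
Start with any spanning sequence satisfying $g_{i+m}=yg_i$. Suppose that $k\leq v$ and that every block of $k-1$ consecutive terms is independent. Some $k$-block is independent, for otherwise all $(k-1)$-blocks would have the same span. If not all $k$-blocks are independent, then $m\geq2$, and there is a $j$ such that the $k$-block ending at $j$ is dependent and the one ending at $j+1$ is not.

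For every $i\equiv j\pmod m$, replace $g_i$ by $2g_i-g_{i+1}$ if $p$ is odd, and by $g_i+g_{i+1}$ if $p=2$. The span of a block changes only if the block ends at such an $i$. In that case $g_{i+1}$ was outside the span of the preceding $k-1$ terms, which equalled the span of the preceding $k$ terms. So the $k$-block ending at $i$ becomes independent. Repeating the move makes all $k$-blocks independent, and we induct on $k$. For odd $p$ the move preserves a first coordinate equal to $1$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $m\geq v$ and $R=\ZZ/p^e\ZZ$. There is an $R$-linear code $C\subset R^\ZZ$ with window $v$ whose elements have period $m$. It can be chosen to contain the constants if $p$ is odd, if $m$ is even, or if $v=1$.
\end{lemma}

\begin{proof}
For $e=1$, apply Lemma~\ref{lem:vectors} with $y=1$ and take the sequences $(\xi(g_i))_i$ with $\xi\in V^*$. The claim about constants remains to be checked only for $p=2$, $m$ even, and $v\geq2$. If $v\leq m/2$, take the preimage under $\Delta$ of a linear code with window $v-1$ and period $m/2$. If $v>m/2$, take the orthogonal complement in $\FF_2^{\ZZ/m\ZZ}$ of a linear code with window $m-v$ and period $m/2$.

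A code containing the constants is given by vectors $g_i$ with first coordinate $1$. For general $e$, lift the $g_i$ periodically to $R^v$, keeping this coordinate. Bases lift to bases.
\end{proof}

Over $\FF_p$ we also have the \emph{polynomial code} $P_v=\ker\Delta^v$, with basis $\binom xa$, $0\leq a<v$. Every power of $p$ which is at least $v$ is a period of $P_v$.

\section{Odometers}\label{sec:odometers}

This section solves the existence problem when the position is already known modulo some $m\geq u$.

\medskip

Let $R=\ZZ/p^e\ZZ$. For each $t$, choose a linear code $C_t$ with window $u_t$ and period $m_t$. Then $M=C_1\otimes\cdots\otimes C_d$ is a $d$-dimensional code. Call $b\in M$ a \emph{$t$-switch at $\gamma$} if $b(x)=0$ whenever $\gamma<x_t<\gamma+u_t$.

Let $a_i\in C_t$ have window $(1,0,\ldots,0)$ at $i$. By triangularity, $a_0,\ldots,a_{u_t-1}$ is a basis of $C_t$. The tensor products of these bases form the \emph{standard basis} of $M$, and each of its elements is a switch in every direction. If all $C_t$ contain the constants, then the array $1$ has coefficient $1$ on $a_{u_1-1}\otimes\cdots\otimes a_{u_d-1}$, as one sees by evaluating at $(u_1-1,\ldots,u_d-1)$.

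Let $K\subseteq M$ be a free submodule with a chosen basis. Writing coordinates in base $p$, we describe an element of $K$ by $e$ digits for each basis vector. For each $t$, choose a list of $\beta_t$ digits, all belonging to $t$-switches, with the lists disjoint. The values of the unlisted digits form an index $i$. Define $\Phi_i(x)\in K$ by giving the digit in place $j=0,\ldots,\beta_t-1$ of list $t$ the value
\begin{equation}\label{eq:digit}
\left\lfloor\frac{x_t-\gamma-1}{m_tp^j}\right\rfloor \bmod p,
\end{equation}
where $\gamma$ is the position of its switch. The \emph{odometer arrays} are $f_i(x)=\Phi_i(x)(x)$. They have periods $r_t=m_tp^{\beta_t}$.

\begin{lemma}\label{lem:odometer}
\begin{enumerate}
\item[]
\item The window of $f_i$ at $x$ equals the window of $\Phi_i(x)$ at $x$.
\item The map $(i,x\bmod r)\mapsto(\Phi_i(x),x\bmod m)$ is a bijection onto $K\times\ZZ_m$.
\item If $e=1$, $m_t>1$ is a power of $p$, and $C_t=P_{u_t}$, then $\Delta_t^{r_t/p+u_t}f_i=0$.
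\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that a digit in list $t$ differs at $x$ and $x+z$, where $0\leq z<u$. Then $x_t\leq\gamma'<x_t+z_t$ for some $\gamma'\equiv\gamma\pmod{m_t}$, so its switch vanishes at $x+z$.

For (2), the residue of $x_t$ modulo $m_tp^j$ and the digit \eqref{eq:digit} together are equivalent to the residue modulo $m_tp^{j+1}$.

For (3), each digit in list $t$ is killed by $\Delta_t^{r_t/p+1}$, by \eqref{eq:frob}, and the other digits do not depend on $x_t$. Now use the Leibniz rule: $\Delta^kf=\Delta^lg=0$ implies $\Delta^{k+l-1}(fg)=0$.
\end{proof}

\begin{example}
Take $d=1$, $R=\FF_2$, and $u=m=2$, so that $a_0$ and $a_1$ are the indicator functions of the even and odd integers. Listing both digits gives $f=\overline{11001001}$. Its windows are $11,00,10,01$ at the even positions and $10,01,00,11$ at the odd ones, so $f$ is perfect from $2$ to $8$.
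\end{example}

\begin{proposition}\label{prop:known}
Let $B=H\times B'$ be a finite abelian group, let $m\geq u$, and suppose that $|k|$ divides $|B|^{|u|}/|H|$. There is a family over $B$ which is $H$-perfect from $m$ to $mk$ in each of the following cases:
\begin{enumerate}
\item[(a)] $|H|$ is odd (for instance, $H=0$);
\item[(b)] $m_t$ is even whenever $u_t\geq2$;
\item[(c)] $|B'|$ is even, and whenever $m_t$ is odd, $m_t\geq2u_t$ and $k_t$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a) and (b), Lemma~\ref{lem:product} reduces us to $B=\ZZ/p^e\ZZ$ with $H=0$ or $H=B$. If $H=0$, apply Lemma~\ref{lem:odometer} to $K=M$ with its standard basis. If $H=B$, choose codes containing the constants, and let $K$ be spanned by all standard basis vectors except the last. Then $M=K\oplus R\cdot1$, and the same lemma applies.

For (c), Lemma~\ref{lem:product} and (a) reduce us to a $2$-group $B$ with $H\neq0$. Then $B$ is not cyclic, so its elements sum to zero. We induct on the number of directions $t$ with $u_t\geq2$ and $m_t$ odd. If there are none, (b) applies. Otherwise fix one, note that $k_t=1$, and put $v=u_t-1$.

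Let $2^e$ be the exponent of $B$. By Lemma~\ref{lem:linear} there is a cyclic sequence of $m_t-v$ vectors in $(\ZZ/2^e\ZZ)^v$ in which any $v$ consecutive terms form a basis. Make the first $v$ terms the unit vectors, and repeat this block once, obtaining $g_1,\ldots,g_{m_t}$. The periodic sequences $\delta_i=g_i\cdot z$, $z\in B^v$, form a code with $\delta_j=\delta_{v+j}=z_j$ for $1\leq j\leq v$. Let $n_j$ be the $j^{\rm th}$ coordinate of $\sum_{i>2v}g_i$. Theorem~\ref{thm:hall} gives bijections with $\pi_j(b)+\pi'_j(b)=-n_jb$ for all $b\in B$. Replace $\delta_j$ by $\pi_j(z_j)$ and $\delta_{v+j}$ by $\pi'_j(z_j)$. We still have a code, and now every element has sum zero over a period.

The partial sums of these sequences, plus arbitrary constants, form a code $X$ with window $u_t$ and period $m_t$. The group $B$ acts freely on $X$ by adding constants, so we may identify $X$ with a group $B\times B''$. By induction there is an $H$-perfect family over $X$ in the remaining directions. Apply Lemma~\ref{lem:subst}, with our $H$ in the role of $\Gamma$.
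\end{proof}

In particular, if $r'_s\geq u_s$ for $s\neq t$, then in Lemma~\ref{lem:sum} we may multiply these periods by any powers of $q$ whose exponents add up to at most $|u|/u_t$.

\section{Prime alphabets}\label{sec:prime}

We now begin the induction. Here and in Section~\ref{sec:general}, we assume that $d\geq2$, that \eqref{eq:nec} holds, and that Theorem~\ref{thm:main} is known in lower dimensions. If $u_t=1$, we simply stack the members of a $(d-1)$-dimensional perfect factor in groups of $r_t$. So we also assume that all $u_t\geq2$.

In this section $c=q$ is prime. We write $r_t=q^{\alpha_t}$ and call the $\alpha_t$ the \emph{exponents}. Thus $\sum\alpha_t\leq|u|$.

\subsection{A reduction}\label{sec:reduction}

Suppose that $\sum_{t\in T}\alpha_t<\prod_{t\in T}u_t$ for a nonempty proper set $T$ of directions. By induction there is a perfect factor in the directions $T$, and the size of its index set $J$ is a positive power of $q$. Its translates form a code $J\times H$, where $H=\prod_{t\in T}\ZZ/r_t\ZZ$.

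Let $w$ be the product of the remaining sides. In the remaining directions, apply Lemma~\ref{lem:trim} with $a=|J|$ and $b=|H|^{w-1}$. Induction gives a perfect factor over $J$ with periods $r'$, and Proposition~\ref{prop:known}(a) or (b) gives an $H$-perfect family over $H$ from $r'$ to $r$. Lemmas~\ref{lem:product} and~\ref{lem:subst} finish the construction.

Taking $T$ to be a single direction or its complement, we may therefore assume that
\begin{equation}\label{eq:large}
\alpha_t\geq u_t\ \text{ for all } t,\qquad \alpha_t\leq|u|/2\ \text{ if } u_t=2.
\end{equation}

\subsection{Two dimensions}

Write $(u,v;\alpha,\beta)$ for the window and the exponents. By Theorem~\ref{thm:paterson} we may assume $\alpha+\beta<uv$. As in \cite{Paterson94,Paterson96}, we keep track of how often an array can be summed. Call it \emph{$t$-smooth} if it is killed by $\Delta_t^{r_t/q+u_t}$. This holds for arrays of period $r_t/q$ in direction $t$, and for odometer arrays built on polynomial codes.

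Put $\mu(v)=v-1$, except that $\mu(2)=2$ when $q=2$.

\begin{lemma}\label{lem:seed}
Suppose that $u,v\geq2$, that $u\leq\alpha\leq uv-\mu(v)$, and that $(q,u)\neq(2,2)$ or $v=3$. Then there is a $1$-smooth perfect factor $(u,v;\alpha,\mu(v))$.
\end{lemma}

\begin{proof}
\textbf{Case 1:} Neither $(q,u)$ nor $(q,v)$ is $(2,2)$.

Put $\alpha'=\min(\alpha-1,(u-1)(v-1))$, so that $\alpha'\geq u-1$ and $1\leq\alpha-\alpha'\leq u$. Regard $\psi_u$ as taking values in $\{0,\ldots,q-1\}$. Let $g$ run through an $H$-perfect family over $H=\ZZ/q^{v-2}\ZZ$ from $q^{u-1}$ to $q^{\alpha'}$. Let $g'$ run through an odometer family on $P_u$ from $q^{\alpha'}$ to $q^\alpha$. Take the $1$-smooth arrays
\[
\psi_v\bigl(x_2+\psi_u(x_1)+qg(x_1)\bigr)+g'(x_1).
\]
Applying $\Delta_2$ to a window reveals the argument of $\psi_v$ modulo $q^{v-1}$ in each of its $u$ rows. The differences of these arguments modulo $q$ give $x_1\bmod q^{u-1}$. After subtracting $\psi_u$ we obtain $x_2\bmod q$ and a window of $\lfloor x_2/q\rfloor+g$. This gives $g$, $x_1\bmod q^{\alpha'}$, and $x_2\bmod q^{v-1}$. We can now subtract the first term and decode $g'$.

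\medskip

\textbf{Case 2:} $q=v=2$ and $u\geq3$.

Use $\binom{x_2+\psi_u(x_1)}2+g'(x_1)$, where $g'$ runs through an $\FF_2$-perfect odometer family on $P_u$ from $2^{u-1}$ to $2^\alpha$. As before, $\Delta_2$ reveals $x_1\bmod 2^{u-1}$ and $x_2\bmod2$. Since $\binom{x+2}2\equiv\binom x2+1$, what remains is a window of $\lfloor x_2/2\rfloor+g'$, which determines the rest.

\medskip

\textbf{Case 3:} $q=u=2$ and $v=3$.

Let $\eta=\overline{1000}$. Then $\eta$ and $\eta+\binom x2=\overline{1011}$ form a perfect factor with window $3$. Let $g$ run through the odometer arrays with $m=(4,4)$ and $K=(1+x_1)\otimes P_2$, with $\alpha-2$ digits listed in direction $1$. Take
\[
f=\tbinom{x_1}2\tbinom{x_2}2+\eta(x_2)+g.
\]
Since $\Delta_1\Delta_2^2f=x_1$, we know which row of a window has odd index. On that row $g$ vanishes, so the row determines $x\bmod(4,4)$, and we can decode $g$. The first two terms are $1$-smooth because $\Delta_1^4$ kills them.
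\end{proof}

\begin{proposition}
If $u,v\geq2$, $\alpha\geq u$, $\beta\geq v$, and $\alpha+\beta<uv$, there is a perfect factor $(u,v;\alpha,\beta)$ which is $1$-smooth if $\alpha>u$ and $2$-smooth if $\beta>v$.
\end{proposition}

\begin{proof}
We induct on $u+v$. Suppose first that
\begin{equation}\label{eq:row}
\alpha+\mu(v)\leq(u-1)v.
\end{equation}
This forces $u\geq3$. Put $\beta'=\max(\mu(v),\beta-v)$. Apart from an exception treated below, there is a $1$-smooth perfect factor $(u-1,v;\alpha,\beta')$: use Lemma~\ref{lem:seed} if $\beta'=\mu(v)$, and induction otherwise. Since $q^{\alpha-1}+u-1<q^\alpha$, we may apply Lemma~\ref{lem:sum} with an odometer family on $P_v$. The result is $1$-smooth. If $\beta>v$ then $\beta'<\beta$, so it is also $2$-smooth. The same argument applies if the transpose of \eqref{eq:row} holds.

The exception is $q=2$, $u=3$, $v\neq3$, and $\beta'=\mu(v)$. Here \eqref{eq:row} excludes $v=2$. So $v\geq4$ and $\beta\leq2v-1\leq3v-5$. The transpose of \eqref{eq:row} therefore holds, and it is not exceptional because $v\neq3$.

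Finally, suppose that \eqref{eq:row} and its transpose both fail. Adding the two inequalities and using $\alpha+\beta<uv$ gives $uv+3\leq u+v+\mu(u)+\mu(v)$. This is impossible if $\mu(u)=u-1$ and $\mu(v)=v-1$. So, up to transposition, $q=u=2$, and then $\beta\geq2v-3$. This forces $\alpha=2$ and $v\geq3$, and the transpose of Lemma~\ref{lem:seed} applies.
\end{proof}

\subsection{Three or more dimensions}

From now on $d\geq3$. The plan is to shorten one side, apply the construction of \S\ref{sec:reduction}, and recover the side by partial sums.

\begin{lemma}\label{lem:shorten}
Let $s\neq t$, $w=|u|/u_t$, and $1\leq k<u_t$. For $y\neq t$, let $\mu_y\leq\alpha_y$ satisfy $q^{\mu_y}>u_y$, with $\mu_s<u_s$. The required perfect factor exists provided that
\begin{enumerate}
\item[(a)] $\alpha_t+\sum_{y\neq t}\mu_y\leq kw$ and $\alpha_s-\mu_s\leq(u_t-k)w$;
\item[(b)] $k=1$ or $q^{\alpha_t-2}>k$;
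\item[(c)] $kw/u_s\geq3$, or else $q$ is odd and $\mu_s=u_s-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha'_t=\alpha_t$ and $\alpha'_s=\mu_s$. Lower the other exponents one unit at a time, keeping $\alpha'_y\geq\mu_y$, until $\sum\alpha'_y\leq kw$. By (a) this is possible, and $\sum(\alpha_y-\alpha'_y)\leq(u_t-k)w$. It suffices to find a perfect factor with exponents $\alpha'$, and with $u_t$ replaced by $k$, which is killed by $\Delta_t^{r_t-(u_t-k)}$. Indeed, we can then apply Lemma~\ref{lem:sum} $u_t-k$ times. Put $w'=kw/u_s$ and $H=\ZZ/q^{\mu_s}\ZZ$.

\medskip

\textbf{Case 1:} $w'\geq3$.

Use the construction of \S\ref{sec:reduction} with $T=\{s\}$. The odometer over $H$ has $w'-1\geq2$ basis vectors. Reserve the coefficients of $q^{\mu_s-1}$ on two of them as the last two digits in list $t$. Accordingly, apply Lemma~\ref{lem:trim} with $\alpha_t-2$ in place of $\alpha_t$ and with $b=|H|^{w'-1}/q^2$. By (b), the perfect factor over $J$ exists.

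Everything except the two reserved digits now has period $n=r_t/q^2$ in direction $t$. As $x_t$ runs through a residue class modulo $n$ within one period, these two digits take every pair of values once. The entry at $x$ depends on them only through a linear form $\FF_q^2\to\FF_q$, whose fibers have size divisible by $q$. So these entries sum to zero. By \eqref{eq:frob}, $\Delta_t^{r_t-n}$ kills every member. Finally, $n\geq q^{u_t-2}\geq u_t-1$.

\medskip

\textbf{Case 2:} $w'=2$.

Then $k=1$, there is just one further direction $y$, and $u_y=2$. By (c), $q$ is odd and $\mu_s=u_s-1$. Let $g(x_t,x_y)$ run through an $H$-perfect family over $H$ from $(1,q)$ to $(r_t/q,q^{\alpha'_y})$, and take
\[
\psi_{u_s}\bigl(x_s+g(x_t,x_y)\bigr)+\psi_2(x_y)+\lfloor qx_t/r_t\rfloor.
\]
Each of the two lines of a window in direction $s$ reveals the argument of $\psi_{u_s}$ and the added constant. The constants give $x_y\bmod q$ and the last term. The arguments then give $g$ and the rest of $x$. These arrays are killed by $\Delta_t^{r_t/q+1}$, and $r_t/q+u_t\leq r_t$.
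\end{proof}

\begin{proposition}
The required perfect factor exists if $q$ is odd or all $u_y\geq3$.
\end{proposition}

\begin{proof}
Put $\mu_y=u_y-1$, $\varepsilon_y=\alpha_y-\mu_y\geq1$, and $F=\sum_y\mu_y$. Let $t$ have the smallest $\varepsilon_t$ and $s$ the second smallest. Put $w=|u|/u_t$ and $k=\lceil(F+\varepsilon_t)/w\rceil$. Condition (a), together with $k<u_t$, follows from
\begin{equation}\label{eq:ceil}
k+\lceil\varepsilon_s/w\rceil\leq u_t.
\end{equation}
If some third direction has $\varepsilon_y\geq w-1$, then $F+\varepsilon_t+\varepsilon_s\leq(u_t-1)w+1$, which implies \eqref{eq:ceil}.

Otherwise $\varepsilon_t\leq\varepsilon_s\leq w-2$, and we need $F+\varepsilon_t\leq(u_t-1)w$. Since $w$ is a product of at least two sides, $F\leq u_t-1+w/2$. If $u_t\geq3$, then $F+\varepsilon_t\leq u_t-3+3w/2\leq(u_t-1)w$. If $u_t=2$, then $3\varepsilon_t\leq2w-F$, so the integer $F+\varepsilon_t$ is at most $(2w+2F)/3\leq w+2/3$. This proves \eqref{eq:ceil}.

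Since $\alpha_t\geq u_t>k$, condition (b) could fail only for $q=k=2$ and $\alpha_t=u_t=3$. But then $w\geq9$ and $F+\varepsilon_t\leq3+w/2\leq w$, so in fact $k=1$. Condition (c) is immediate.
\end{proof}

\subsection{Binary windows with some sides equal to two}

Suppose that $q=2$, that $u_1\geq3$, and that some side equals $2$. Put $\mu_1=u_1-1$ and $\mu_y=\lfloor\log_2u_y\rfloor+1$ for $y\neq1$. All tensor products below are built from polynomial codes.

\begin{lemma}\label{lem:affine}
For any set of directions containing $1$, there are an array $h$ and a nonzero subspace $V\subseteq M$ such that the arrays $h+v$, $v\in V$, form a perfect factor with exponents $\mu$. If the set has other elements and all of them have side $2$, then $V$ is spanned by $1$-switches.
\end{lemma}

\begin{proof}
For direction $1$ alone, take $h=\psi_{u_1}$ and $V=\{0,1\}$. Given $(h,V)$, we add a direction $t$. Write $l=u_t$, and let $U\subset P_l$ be spanned by those $\binom xa$ for which $l-a$ is not one of $1,2,4,\ldots$. Thus $\dim U=l-\mu_t$.

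For each $\omega\in\FF_2$, the set $\binom xl+\omega\binom x{l-1}+U$ is a perfect factor with window $l$ and period $2^{\mu_t}$. Indeed, it lies in the translation-invariant code $\binom xl+P_l$. Translation by an odd multiple of $2^i$, with $i<\mu_t$, changes the coefficient of $\binom x{l-2^i}$, which is constant on the set. So all $2^l$ translates are distinct.

Choose $0\neq v_0\in V$ and a standard basis vector occurring in $v_0$. Let $Z$ be the span of the other standard basis vectors, and put $V'=V\cap Z$. Define
\begin{equation}\label{eq:hat}
\hat h=\tbinom{x_t}{l-1}h+\tbinom{x_t}{l}v_0,\qquad
\hat V=P_l\otimes V'+P_{l-1}\otimes Z+U\otimes v_0.
\end{equation}
The space $\hat V$ is nonzero, and its codimension exceeds that of $V$ by $\mu_t$. For $f\in\hat h+\hat V$, every slice of $\Delta_t^{l-1}f$ lies in $h+V$. So a window of $f$ determines the position in the old directions. We can therefore identify each slice of the window with an element of $M=Z\oplus\FF_2v_0$. The coefficients of $v_0$ form a window of a sequence in $\binom xl+\omega\binom x{l-1}+U$, where $\omega$ is the known coefficient contributed by $h$. This determines $x_t\bmod2^{\mu_t}$, and then $f$.

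For the last assertion, $U=0$ at every step. Call a subspace graded if it has the form $\bigoplus_ia_i\otimes V_i$, where the $a_i$ are the standard basis in direction $1$. At the first step $V'=0$, and $Z$ is always graded. So $\hat V$ is graded at every step, by induction.
\end{proof}

\begin{proposition}
The required perfect factor exists.
\end{proposition}

\begin{proof}
Among the directions of side $2$, let $t$ have the smallest exponent. Put $w=|u|/2$, $F=\sum_{y\neq t}\mu_y$, and $\varepsilon_y=\alpha_y-\mu_y\geq0$. Apply Lemma~\ref{lem:affine} to the directions other than $t$, so that $n=\dim V=w-F$. Then add $t$ as in \eqref{eq:hat}, obtaining
\[
\hat V=(x_t\otimes V')\oplus(1\otimes Z),\qquad\dim V'=n-1,\qquad\dim Z=w-1.
\]

We claim that $\alpha_t\leq2n$. If the other sides are $(u_1,2)$, then $n=u_1-1$ and $\alpha_t\leq\lfloor3u_1/2\rfloor\leq2n$. Otherwise $2F\leq w$: this holds for the sides $(u_1,2,2)$ and for two sides of length at least $3$, and it persists when a direction is added. So $\alpha_t\leq w\leq2n$ by \eqref{eq:large}.

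It suffices to choose $\varepsilon_y$ $y$-switches in $\hat V$ for each $y$, all linearly independent. For then we extend them to a basis of $K=\hat V$ and add to $\hat h$ the odometer arrays with $m_y=2^{\mu_y}$. By Lemma~\ref{lem:odometer}, a window determines $x\bmod m$ and $\Phi_i(x)$, hence $i$ and $x\bmod r$.

Note that $\sum\varepsilon_y\leq\dim\hat V$. Choose the $\varepsilon_t\leq2(n-1)$ $t$-switches from $x_t\otimes V'$ and, once that space is exhausted, from $(1+x_t)\otimes V'$. We can adjoin $\min(w-1,\dim\hat V-\varepsilon_t)$ independent vectors $1\otimes b$, with $b$ in the standard basis of $Z$. These are switches in all directions other than $t$. So we are done if $\sum_{y\neq t}\varepsilon_y<w$.

If $u_1$ is the only side exceeding $2$, we are also done when $\sum_{y\neq1,t}\varepsilon_y<w$, since the $1$-switches span $\hat V$ and can be chosen last. This inequality holds if $\varepsilon_1>w$, and by \eqref{eq:large} it holds if $d=3$.

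In all remaining cases $\sum_{y\neq t}\varepsilon_y\geq w$, so $\alpha_t+F\leq w$. Moreover, there is an $s$ with $u_s\geq3$, $\varepsilon_s\leq w$, and $w/u_s\geq3$. If two sides exceed $2$, take the one with smaller $\varepsilon_s$; otherwise take $s=1$. Lemma~\ref{lem:shorten} now applies with $k=1$.
\end{proof}

\subsection{Binary windows with all sides equal to two}

Here we prove a stronger statement by a separate induction, without assuming \eqref{eq:large}.

\begin{proposition}\label{prop:two}
Let $d\geq2$, all $u_t=2$, all $\alpha_t\geq2$, and $\sum\alpha_t\leq2^d$. There are a binary perfect factor with exponents $\alpha$ and a nonzero homomorphism $\ell:\ZZ^d\to\FF_2$ such that, in every member, the window at $x$ has sum $\ell(x)$.
\end{proposition}

\begin{proof}
For $d=2$, use \eqref{eq:clapham}, with $\ell=x_1+x_2$. Let $d\geq3$, let $\alpha_1$ be the largest exponent, and put $w=2^{d-1}$. Write $x=(x_1,x')$, and let $s$ range over $2,\ldots,d$.

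\medskip

\textbf{Case 1:} $\sum\alpha_s\leq w$.

By induction we have $(h_j)_{j\in J}$ and $\ell$ for the exponents $\alpha_s$. Call an element of $H=\prod\ZZ/r_s\ZZ$ even or odd according to $\ell$. We first partition $H$ into quadruples of sum zero, each with two even and two odd elements.

The $2$-torsion subgroup has order $w\geq4$. It consists of doubles, so its elements are even, and sending $2g$ to $\ell(g)$ is a well-defined homomorphism on it. Choose $\omega\neq0$ in the kernel. Split the $2$-torsion into $w/2$ pairs of sum $\omega$, and the other even elements into pairs $\{g,-g\}$. The odd elements fall into four-element sets $\{\pm g,\omega\pm g\}$. Split $w/4$ of these into pairs of sum $\omega$, and the rest into pairs of sum $0$. Matching even pairs with odd pairs of the same sum gives the quadruples.

Concatenate the quadruples into necklaces of length $n=\min(r_1,|H|)$ whose entries are alternately even and odd. Their partial sums $g$ form an $H$-perfect family over $H$ from $1$ to $n$. Proposition~\ref{prop:known}(a) gives a family of sequences $j$ over $J$ which is perfect from $n$ to $r_1$. By Lemmas~\ref{lem:product} and~\ref{lem:subst}, the arrays $h_{j(x_1)}(x'+g(x_1))$ form a perfect factor. The window sum is $\ell(\Delta g(x_1))=x_1$.

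\medskip

\textbf{Case 2:} $\sum\alpha_s>w$.

Then $\alpha_1\geq3$. We choose exponents with
\[
2\leq\alpha'_s\leq\min(\alpha_s,\alpha_1-1),\qquad\sum\alpha'_s\leq w,\qquad\alpha_1+\sum(\alpha_s-\alpha'_s)\leq w.
\]
If the upper bounds have sum at least $w$, take $\sum\alpha'_s=w$. Otherwise take the upper bounds themselves. In that case the number $k$ of $s$ with $\alpha_s=\alpha_1$ is at least $2$, and $\alpha_1+k\leq k(\alpha_1-1)+1\leq w$.

Take $(h_j)$ and $\ell$ for the exponents $\alpha'$, and choose $z$ with $\ell(z)=1$. Put $N=r_1/2$, so that $Nz$ is a period of every $h_j$. Let $K\subset P_2^{\otimes(d-1)}$ be the hyperplane of arrays with window sum zero. For each $s$, the $s$-switches in $K$ span a space of dimension $w-2$. Since $\sum(\alpha_s-\alpha'_s)\leq w-3$, we can greedily choose independent switches for an odometer on $K$ which raises each $\alpha'_s$ to $\alpha_s$. At least $\alpha_1-1$ digits are unlisted, so the odometer arrays can be split into lists $\kappa_0,\ldots,\kappa_{N-1}$. For each list and each $j$, put
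\begin{equation}\label{eq:spiral}
f(2n,x')=h_j(x'+nz),\qquad f(2n+1,x')=(h_j+\kappa_n)(x'+nz)
\end{equation}
for $0\leq n<N$, and extend periodically.

The window sum of $f$ is $x_1$, so we know which slice of a window has even index. Let $2n+1$ be the index of the other slice. The even slice determines $j$ and $x'+nz$ modulo the periods of $h_j$. Subtracting $h_j$ from the odd slice leaves a window of $\kappa_n$. This determines the list, $n$, and $x'+nz$ modulo the full periods.
\end{proof}

This completes the induction step for prime alphabets.

\section{Arbitrary alphabets}\label{sec:general}

Call a direction $t$ \emph{long} if at least one of the following holds, and \emph{short} otherwise:
\begin{enumerate}
\item[(L1)] $p^{u_t}\mid r_t$ for some odd prime $p$;
\item[(L2)] some power of $2$ exceeding $u_t$ divides $r_t$;
\item[(L3)] $u_t=2$ and $r_t$ is even.
\end{enumerate}

\subsection{Some direction is short}

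Choose a short direction $t$, with $r_t$ odd if possible. Every prime occurs in $r_t$ with exponent less than $u_t$, so $c^{u_t}/r_t$ is an integer divisible by every prime factor of $c$. If $r_t$ is even, then $u_t\geq3$ and $2$ has exponent at most $u_t-2$ in $r_t$, so this integer is divisible by $4$.

Take a code $X$ of type $(1,r_t)$ in direction $t$, and let $H=\ZZ/r_t\ZZ$. Identify $X$ with $A'\times B$, where $B=H$ if $r_t$ is odd and $B=H\times\ZZ/2\ZZ$ if $r_t$ is even. Every prime factor of $c$ still divides $|A'|$. In the other directions, apply Lemma~\ref{lem:trim} with $a=|A'|$ and $b=|B|^{|u|/u_t}/|H|$. By induction there is a perfect factor over $A'$ with periods $r'$.

We also need an $H$-perfect family over $B$ from $r'$ to $r$. If $r_t$ is odd, use Proposition~\ref{prop:known}(a). If $r_t$ is even, every direction $s$ with $r'_s$ odd has $r_s$ odd, hence is long and satisfies (L1). Thus $r'_s\geq3^{u_s}$, and Proposition~\ref{prop:known}(c) applies. Lemmas~\ref{lem:product} and~\ref{lem:subst} give the required perfect factor.

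\subsection{Labels which can be read at any position}

When all directions are long, we will use one array for each prime. The difficulty is that each array may need positional information carried by the others. The following lemma breaks this circle.

A \emph{label} on a one-dimensional code $X$ over $\FF_q$ of type $(m,r)$ is an $L^m$-invariant map $\theta:X\to\FF_q$ with fibers of equal size. It can be read from a window when the position is known modulo $m$. We call it \emph{legible} if $\theta(\xi)$ is a fixed function of the window of $\xi$, the same at all positions.

\begin{lemma}\label{lem:legible}
Let $q$ be an odd prime, $v\geq2$, and $0\leq b<v$. Suppose that $m\geq v$ is a power of $2$, or that $m\geq(q+2)^v$. Then there is a code over $\FF_q$ with window $v$ and type $(m,mq^b)$ which has a legible label.
\end{lemma}

\begin{proof}
\textbf{Case 1:} $m$ is a power of $2$.

Take a perfect factor over $\FF_q$ with window $b+1$ and period $q^b$. It has $q$ members; let $X_0$ be the code of their translates. Since $(y^m-1)/(y-1)=\prod_{2^j<m}(y^{2^j}+1)$, this polynomial has a monic divisor $\phi$ of degree $v-b-1$, with $\phi(0),\phi(1)\neq0$. Put $X=\{\xi:\phi(L)\xi\in X_0\}$. This is a code with window $v$, and the member of which $\phi(L)\xi$ is a translate is a legible label.

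The operator $\phi(L)$ is invertible on sequences of period $q^b$. So each $\xi\in X$ is the sum of a sequence of least period $q^b$ and an element of $\ker\phi(L)$, which has period $m$. Hence $X$ has type $(m,mq^b)$.

\medskip

\textbf{Case 2:} $m\geq(q+2)^v$.

Put $N=q^{v-1}$, so that $m\geq2vN$. A \emph{step} is a permutation of $\FF_q^v$ of the form $(z_0,\ldots,z_{v-1})\mapsto(z_1,\ldots,z_{v-1},*)$. Let $\rho$ be the step which appends $z_0+z_{v-1}-z_1$. It preserves $z_0+z_{v-1}$, so $\rho^{e}=1$ for $e=2(v-1)$. It fixes the constant words and commutes with adding constants. Adding $1$ changes the invariant by $2$, so $\FF_q$ acts freely on the cycles of $\rho$.

Call two cycles adjacent if they contain words differing only in the first letter. This graph is connected, because the de Bruijn graph is. Take a maximal connected set of cycles with no two in the same $\FF_q$-orbit. It meets every orbit, since otherwise an edge leaving the union of its translates could be translated back and used to enlarge it. Its union $\Omega$ therefore has $N$ words, exactly one of them constant.

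Exchanging the successors of two words which differ only in the first letter, and which lie on different cycles, joins those cycles. Doing this along a spanning tree, and translating, gives a step $\sigma$ whose cycles are the sets $\Omega+a$. Bypassing the constant word in each cycle gives a step $\sigma'$ which fixes the constant words and has order $N-1$. All three steps preserve each $\Omega+a$.

Since $m-N/q^b\geq eN$, we can write
\[
m=N/q^b+(e-j)N+j(N-1)+ke,\qquad0\leq j<e,\quad k\geq0.
\]
So there is a sequence of $m$ steps, each equal to $\sigma$, $\sigma'$, or $\rho$, whose product is $\sigma^{N/q^b}$. Apply these steps periodically, forwards and backwards, to each initial word. The resulting $q^v$ sequences form a code of type $(m,mq^b)$. All windows of one sequence lie in the same $\Omega+a$, and $a$ is a legible label.
\end{proof}

\begin{lemma}\label{lem:component}
Let $q$ be prime, let $\alpha_t\geq0$ satisfy $\sum\alpha_t\leq|u|$, and put $O=\{t:q^{\alpha_t}>u_t\}$. Let $m_t=1$ for $t\in O$ and $m_t\geq u_t$ otherwise. Let $E$ be the set of $t\notin O$ for which $q$, $u_t$, $m_t$ do not satisfy the hypotheses of Lemma~\ref{lem:legible}.

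Then there is a family over $\FF_q$ which is perfect from $m$ to $(m_tq^{\alpha_t})_t$, and in which a window and the residues $x_t\bmod m_t$ for $t\in E$ determine $x_s\bmod q^{\min(\alpha_s,u_s)}$ for all $s\in O$.
\end{lemma}

\begin{proof}
If $O$ is empty, use Proposition~\ref{prop:known}(a). Otherwise we induct on the number of directions outside $O$. If there are none, we need a perfect factor over $\FF_q$ in dimension at most $d$, which we have.

Choose $t\notin O$ with $\alpha_t$ minimal. Since $\alpha_t<u_t$, there is a code $X$ in direction $t$ of type $(m_t,m_tq^{\alpha_t})$ with a label. If $t\in E$, take it from Proposition~\ref{prop:known}(a), and divide its $q^{u_t-\alpha_t}$ orbits equally among the labels. If $t\notin E$, take it from Lemma~\ref{lem:legible}. Identify $X$ with $\FF_q\times B$, where the first coordinate is the label, $B=H\times B'$, and $H=\ZZ/q^{\alpha_t}\ZZ$.

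Apply Lemma~\ref{lem:trim} to $(q^{\alpha_s})_{s\neq t}$, with $a=q$ and $b=|B|^{|u|/u_t}/|H|$. The new exponents satisfy $\min(\alpha'_s,u_s)=\min(\alpha_s,u_s)$, so $O$ is unchanged. Induction gives a family $(f_i)$ over $\FF_q$ for these exponents. Proposition~\ref{prop:known} gives an $H$-perfect family over $B$ from $(m_sq^{\alpha'_s})_s$ to $(m_sq^{\alpha_s})_s$. Indeed, if $|H|$ is even, then $q=2$ and the choice of $t$ makes every $\alpha'_s$ positive.

Combine these families by Lemmas~\ref{lem:product} and~\ref{lem:subst}. A window of the result, together with $x_t\bmod m_t$ if $t\in E$, gives the labels of its lines in direction $t$. These labels form a window of $f_i$, and the last assertion follows.
\end{proof}

\subsection{All directions are long}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:trim} with $a$ the product of the primes dividing $c$ and $b=(c/a)^{|u|}$. All directions remain long. By Lemma~\ref{lem:product} and Proposition~\ref{prop:known}(a), we may therefore assume that $c$ is squarefree.

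For each prime $q\mid c$, we apply Lemma~\ref{lem:component} with $\alpha_t$ equal to the exponent of $q$ in $r_t$. Write $O_q$ for the set $O$. For $t\notin O_q$, choose a divisor $m_t$ of $r_t$, prime to $q$, as follows.
\begin{itemize}
\item If $q$ is odd and (L2) or (L3) holds, take $m_t=\gcd(r_t,2^{u_t})\geq u_t$. Then $t\notin E$.
\item If $q$ is odd and only (L1) holds, take $m_t=p^{u_t}$ as in (L1). Then $t\in O_p$, so $p\neq q$. If $p>q$, then $t\notin E$.
\item If $q=2$, then (L2) fails. Under either (L1) or (L3), we then have $t\in O_p$ for some odd $p$. Take $m_t=\gcd(r_t,p^{u_t})>u_t$.
\end{itemize}
Form all tuples consisting of one array from each of these families. They are arrays over $c$ letters with periods $r$, and there are $c^{|u|}/|r|$ of them.

Given a window, examine its components for the odd primes $q$ in increasing order. The residues required for $t\in E$ come from smaller primes, so they are already known. Hence we learn $x_t\bmod\gcd(r_t,q^{u_t})$ for every odd $q$ and every $t\in O_q$. If $c$ is even, we now know $x\bmod m$ for the binary component. We decode that component completely, which gives each $x_t$ modulo the $2$-part of $r_t$. We then know $x\bmod m$ for every odd component, and decode those completely as well. This identifies the array and, by the Chinese remainder theorem, $x\bmod r$.
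\end{proof}

\section{Examples}

For binary $2\times2\times2$ windows, Table~\ref{tab} lists all periods allowed by \eqref{eq:nec}, up to order.

\begin{table}[ht]\caption{Binary perfect factors with $2\times2\times2$ windows}\label{tab}
\centering
\begin{tabular}{c|cccc}
\hline\hline
periods & $(4,4,4)$ & $(8,4,4)$ & $(16,4,4)$ & $(8,8,4)$\\
\hline
members & 4 & 2 & 1 & 1\\
case of Proposition~\ref{prop:two} & 1 & 1 & 1 & 2\\
\hline
\end{tabular}
\end{table}

To write down the last torus, let $h(x_2,x_3)$ be the array \eqref{eq:clapham}, and take $z=(1,0)$ and $N=4$. The space $K$ has basis $1+x_2,\,1,\,x_3$, and the first vector is a $2$-switch at $0$. Listing its digit gives
\[
\kappa_n(x_2,x_3)=(1+x_2)\left\lfloor\frac{x_2-1}4\right\rfloor+n+\left\lfloor\frac n2\right\rfloor x_3\pmod2
\]
for $0\leq n<4$. Formula \eqref{eq:spiral} then defines an $8\times8\times4$ torus containing each of the $256$ binary cubes once.

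\section{Complements}

\subsection{Relationship to necklace bijections}

For $q=2$, the passage from a de Bruijn sequence to the pair $\{\psi_v,\psi_v+1\}$ is an instance of the bijection $\psi^+$ of \cite{BCLQ} from even necklaces to inversion classes. An $H$-perfect family is the analogue of a set of inversion classes for a general group $H$. The families in Proposition~\ref{prop:known}(c) and in Case 1 of Proposition~\ref{prop:two} arise in the same way, as partial sums of necklaces of sum zero.

The digit \eqref{eq:digit} is, up to a constant, $\Xi$ applied to the necklace of length $m_tp^j$ with a single $1$. It plays the role of the sign in the extended twisted shift of \cite{BCLQ}: it separates positions which agree modulo the shorter period. Attaching it to a switch makes it readable from any window. For a related use of counting in base $p$, see the perfect necklaces of \cite{ABFY}.

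\subsection{Additional questions}

\begin{enumerate}
\item Our period lattices are rectangular. Which lattices of index $c^{|u|}$ in $\ZZ^d$ are period lattices of arrays containing every window once?
\item For which windows other than boxes is there an analogue of Theorem~\ref{thm:main}?
\item How many de Bruijn tori with given parameters are there when $d\geq2$?
\end{enumerate}

\appendix

\section{The one-dimensional case}\label{app}

We prove the base case of the induction. Let $v\geq2$, $n>v$, and $n\mid c^v$; the case $v=1$ is trivial. Cyclic codes were applied to this problem in \cite{MP}, and Lemma~\ref{lem:vectors} lets us use codes which are invariant only under a power of the shift.

If some prime power divisor of $n$ exceeds $v$, apply Theorem~\ref{thm:paterson} to the parts of $c$ and $n$ belonging to that prime, and extend by Lemma~\ref{lem:product} and Proposition~\ref{prop:known}(a), as in \cite{Mitchell}. So assume that all prime power divisors of $n$ are at most $v$.

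\begin{lemma}\label{lem:app}
Write $n=ml$ and $l=p^\alpha l'$, where $\alpha\geq1$ and all prime factors of $l'$ are less than $p$. There is an $L^m$-invariant code $Y$ over $\FF_p$ with window $v$, all of whose elements have period $n$ and none of which has period $n/p$.
\end{lemma}

\begin{proof}
We first choose divisors $\phi_1,\ldots,\phi_m$ of $y^l-1=(y^{l'}-1)^{p^\alpha}$ of total degree $v$, such that the multiplicity $k$ of $y-1$ in $\phi_1$ satisfies $p^{\alpha-1}\leq k<p^\alpha$. Using cyclotomic factors, we can obtain any total degree
\[
k_1+\sum_{e\mid l',\,e>1}k_e\varphi(e),\qquad p^{\alpha-1}\leq k_1<mp^\alpha,\quad0\leq k_e\leq mp^\alpha,
\]
where $\varphi$ is Euler's function. Introduce the divisors $e$ in increasing order. The degrees obtained before $e$ form an interval with at least $\varphi(e)$ elements. For prime $e$ this holds because $k_1$ has at least $p-1$ values. For composite $e$ it holds because $\varphi(e)\leq p\varphi(e')$ for some proper divisor $e'>1$. So every degree from $p^{\alpha-1}$ to $n-1$ occurs, including $v$.

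Let $V=\bigoplus_i\FF_p[y]/(\phi_i)$, and define $\hat V$ in the same way with $(y-1)\phi_1$ in place of $\phi_1$. Then $y^l=1$ on $\hat V$, and the kernel of $\hat V\to V$ is spanned by a vector $\eta$ fixed by $y$. This vector lies in a summand $\FF_p[y]/(y-1)^{k+1}$, on which $y^{l/p}-1$ is a unit times $(y-1)^{p^{\alpha-1}}$. Hence $\eta$ is in the image of $y^{l/p}-1$.

Take a sequence in $V$ from Lemma~\ref{lem:vectors}, and lift it to a sequence in $\hat V$ with $g_{i+m}=yg_i$. Let $Y$ consist of the sequences $(\xi(g_i))_i$, where $\xi\in\hat V^*$ and $\xi(\eta)=1$. Any $v$ consecutive $g_i$ together with $\eta$ form a basis, so $Y$ is a code. The shift $L^m$ acts by $\xi\mapsto\xi\circ y$. So $L^n$ acts trivially, while a functional fixed by $L^{n/p}$ would vanish on $\eta$.
\end{proof}

Now treat the primes dividing $n$ in decreasing order, starting from the code over one letter. Let $m$ be the part of $n$ belonging to the primes already treated. Suppose we have a translation-invariant code $X$ whose elements have least period dividing $n$ and divisible by $m$. Then there is a map $\theta:X\to\ZZ/m\ZZ$ with $\theta(L\xi)=\theta(\xi)+1$. Take $Y$ from Lemma~\ref{lem:app} for the next prime $p$. The set
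\[
\{(\xi,L^{\theta(\xi)}\zeta):\xi\in X,\ \zeta\in Y\}
\]
is well defined because $L^mY=Y$. It is a translation-invariant code, and its elements have least period dividing $n$ and divisible by $mp^\alpha$.

At the end we have a code of type $(1,n)$ whose alphabet size is the product of the primes dividing $n$. Lemma~\ref{lem:product} and Proposition~\ref{prop:known}(a) enlarge the alphabet to $c$ letters. This proves Theorem~\ref{thm:main} for $d=1$. \qed

\end{document}
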